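\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{\textbf{Mountain-Pass Solutions for Ergodic Mean-Field Game Systems with General Aggregating Couplings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the potential-free ergodic mean-field game system in $\R^n$ with a convex, homogeneous $C^1$ Hamiltonian, which need not be isotropic. Kong, Tong and Zeng obtained a mountain-pass solution of prescribed mass when the coupling is a pure power, and left general couplings open. We treat increasing couplings that are mass-supercritical and Sobolev-subcritical. The mountain-pass level is attained by a classical solution for almost every mass, and for every mass under a condition at infinity weaker than that of Ambrosetti and Rabinowitz. No assumption is made on the shape of the energy along dilations. Compactness comes from convex duality and from a second-order estimate for the ergodic constant, which shows that a configuration of several bumps can be bypassed below the mountain-pass level. For power couplings and isotropic Hamiltonians of degree at most two, we also prove that mountain-pass solutions are radial, and we decide existence at the Sobolev-critical exponent.
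\end{abstract}

\section{Introduction}

This paper concerns the stationary Mean-Field Game (MFG) system
\begin{equation}\label{MFG}
\begin{cases}
-\Delta u+H(\nabla u)+\lambda=-f(m),&x\in\R^n,\\
\Delta m+\nabla\cdot(m\nabla H(\nabla u))=0,&x\in\R^n,\\
\int_{\R^n}m\,dx=M>0,
\end{cases}
\end{equation}
with $n\ge2$. The unknowns are the value function $u$, the density $m$ and the ergodic constant $\lambda$. By a \emph{solution} we mean a triple with $u\in C^2$, $\nabla u$ bounded and $0\le m\in L^1\cap L^\infty$, the second equation holding in distributions.

Such systems go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. A player chooses the control $v$ in $dX_t=-v_t\,dt+\sqrt2\,dB_t$ and minimizes the long-time average of $L(v_t)-f(m(X_t))$, where $L$ is the Legendre transform of $H$. When $f$ is increasing, crowding is rewarded and the coupling is called aggregating. Throughout we assume:
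\begin{itemize}
\item[(H)] $H\in C^1(\R^n)$ is convex, positively homogeneous of degree $\gamma>1$, and positive away from the origin.
\end{itemize}
We write $p=\gamma'=\gamma/(\gamma-1)$, so that $L(v)$ is comparable to $|v|^p$.

System \eqref{MFG} is variational. For $0\le m\in L^1(\R^n)$ set
\[
I(m)=\inf\Big\{\int mL\Big(-\frac wm\Big)\,dx:\ w\in L^1(\R^n;\R^n),\ \Delta m=\nabla\cdot w\Big\}.
\]
Where $m=0$, the integrand is $0$ if $w=0$ and $+\infty$ otherwise. With $F(s)=\int_0^sf$, the energy and the constraint set are
\[
J(m)=I(m)-\int F(m),\qquad X_M=\Big\{m\ge0:\ \int m=M,\ I(m)<\infty\Big\}.
\]
The mass-critical exponent is $\alpha_*=p/n$. The Sobolev-critical exponent is $\alpha^*=p/(n-p)$ if $p<n$, and $\alpha^*=\infty$ otherwise.

For couplings that grow like $m^\alpha$, minimizers were constructed by Cesaroni and Cirant \cite{CC} for $\alpha<\alpha_*$, and by Cirant, Kong, Wei and Zeng \cite{CKWZ} for $\alpha=\alpha_*$. Cirant \cite{C16} proved nonexistence for $\alpha>\alpha^*$. Local minimizers on bounded domains were found in \cite{CCV}.

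The closest earlier work is that of Kong, Tong and Zeng \cite{KTZ}. They proved that the mountain-pass level is attained when $f(m)=m^\alpha$, $\alpha_*<\alpha<\alpha^*$, and $H$ is also strictly convex and $C^2$ away from the origin. Their solution is a rescaled optimizer of a Gagliardo--Nirenberg inequality, so the method requires a pure power. They list general couplings, symmetry and uniqueness as open problems.

If $H=C|\xi|^\gamma$, radial solutions of \eqref{MFG} correspond to solutions of a $p$-Laplace equation \cite{C15}. Li, Liu, Wei and Wu \cite{LLWW} used this to find radial solutions for sums of two powers, the larger of which may be Sobolev-critical. For $H=C|\xi|^2$ one obtains the nonlinear Schr\"odinger equation, where general nonlinearities have been treated in the radial class \cite{J97,JZZ}, or under a condition ensuring that the energy has a single maximum along each dilation orbit \cite{JL}. For a general $H$ there is no scalar reduction and no radial class, and we do not impose the last condition.

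\subsection{Main results}

Let $q=n/(n-p)$ if $p<n$. If $p\ge n$, let $q$ be any finite number larger than $1+\alpha_*$. Put $q'=q/(q-1)$ and $D(s)=sf(s)-(1+\alpha_*)F(s)$. We use the following conditions.
\begin{itemize}
\item[(F1)] $f\in C([0,\infty))\cap C^1((0,\infty))$, $f(0)=0$ and $f'>0$.
\item[(F2)] $f(s)/s^{\alpha_*}\to\infty$ and $f(s)/s^{q-1}\to0$ as $s\to\infty$.
\item[(F3)] $(n-p)sf(s)<nF(s)$ for $s>0$. This is automatic if $p\ge n$.
\item[(F4)] $f(s)/s^{\alpha_*}\to0$ as $s\to0$.
\item[(F5)] $D(s)\big/\big(F(s)/s\big)^{q'}\to+\infty$ as $s\to\infty$.
\end{itemize}

A \emph{path} is a map $h:[0,1]\to X_M$ that is continuous in $L^1\cap L^q$ and along which $I$ is bounded. We call $\rho>0$ a \emph{barrier} for $M$ if
\[
\beta:=\inf\{J(m):m\in X_M,\ I(m)=\rho\}>0 .
\]
The corresponding mountain-pass level is
\begin{equation}\label{level}
e_{MP}=\inf\Big\{\sup_tJ(h(t)):\ h\text{ a path},\ I(h(0))\le\tfrac\beta2,\ I(h(1))>\rho,\ J(h(1))<0\Big\}.
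\end{equation}
Under (F4), all small $\rho$ are barriers and they all give the same level (Subsection \ref{ss:proofs}). We denote it by $e_{MP}(M)$.

\begin{theorem}\label{T1}
Assume {\rm(H)} and {\rm(F1)--(F4)}. For almost every $M>0$, system \eqref{MFG} has a solution $(u,m,\lambda)$ with
\[
J(m)=e_{MP}(M)>0 .
\]
If {\rm(F5)} also holds, this is true for every $M>0$. Moreover $\lambda<0$, $0<m\le C\exp(-c|x|)$, $m\in W^{1,r}(\R^n)$ for all $1\le r<\infty$, and $w=-m\nabla H(\nabla u)$ attains $I(m)$.
\end{theorem}

\begin{remark}\rm
(i) For $f(s)=s^\alpha$, conditions (F1)--(F5) hold, for a suitable $q$, exactly when $\alpha_*<\alpha<\alpha^*$. In this case our level and that of \cite{KTZ} are both given by the inf-max over dilations; see \eqref{infmax} and \cite[Lemma 4.5]{KTZ}. Our solution decays exponentially, so it lies in the admissible class of \cite{KTZ}. Thus Theorem \ref{T1} contains \cite[Theorem 1.1]{KTZ}.

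(ii) Condition (F5) is a nonquadraticity condition in the spirit of \cite{CM}. Since $(F/s)^{q'}=F\,(F/s^q)^{q'-1}$, it follows from (F2) if $sf(s)\ge aF(s)$ for large $s$, with $a>1+\alpha_*$. It is strictly weaker: $f(s)=s^{\alpha_*}\log(1+s^\eps)$, with $0<\eps<\alpha^*-\alpha_*$, satisfies (F1)--(F5).

(iii) Condition (F3) is used only to show that $\lambda<0$. For powers it reads $\alpha<\alpha^*$.
\end{remark}

Condition (F4) serves only to produce a barrier. Without it we have the following result, which covers, for instance, $f(s)=s^{\alpha_1}+s^{\alpha_2}$ with $0<\alpha_1\le\alpha_*<\alpha_2<\alpha^*$.

\begin{theorem}\label{T2}
Assume {\rm(H)}, {\rm(F1)--(F3)} and {\rm(F5)}. For every $M$ and every barrier $\rho$ for $M$, the level \eqref{level} is attained by a solution with the properties listed in Theorem \ref{T1}. Every sufficiently small $M$ has a barrier.
\end{theorem}

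Our last result classifies the mountain-pass solutions in the model case. We write $m^*$ for the symmetric decreasing rearrangement of $m$.

\begin{theorem}\label{T3}
Let $H(\xi)=|\xi|^\gamma/\gamma$ with $1<\gamma\le2$, and let $f(s)=s^\alpha$ and $M>0$.
\begin{itemize}
\item[(i)] Every $m\in X_M$ satisfies $I(m)\ge p^{p-1}\int|\nabla(m^*)^{1/p}|^p$.
\item[(ii)] If $\alpha_*<\alpha<\alpha^*$, the density of every solution with $J(m)=e_{MP}(M)$ is radial about some point. If also $p<n$, this solution is unique up to translations and the addition of constants to $u$.
\item[(iii)] If $p<n$ and $\alpha=\alpha^*$, a solution with $J(m)=e_{MP}(M)$ exists if and only if $n>p^2$.
\end{itemize}
\end{theorem}

Part (i) is related to the symmetrization results for ergodic constants in \cite{FGMP}.

We now describe the proof of Theorems \ref{T1} and \ref{T2}. Since $J$ is a difference of convex functionals, we use Toland's duality \cite{T} and regard $g=f(m)$ as a second unknown. The dual energy is a local term minus the ergodic value $\Lambda(g)$ of a control problem with reward $g$. In place of a deformation lemma, we study how the components of $\{J<e_{MP}\}$ meet, in the spirit of Hofer \cite{Ho}. This produces Palais--Smale sequences.

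The main difficulty is that such a sequence may split into several bumps, as in \cite{L}. Without a condition on dilations, an energy comparison does not exclude this. We show instead that splitting forces the second derivative of $\Lambda$ to blow up (Lemma \ref{tight}). Transferring mass between the bumps then meets no energy barrier, however small. It follows that all split configurations near a given one lie in a single component of $\{J<e_{MP}\}$, so they cannot form the mountain pass. Bounds on the sequences come from the monotonicity trick of Struwe \cite{S} and Jeanjean \cite{J99}, or from the dilations of \cite{J97}.

Section \ref{s:pre} collects facts on the two equations. Section \ref{s:aux} treats the system with frozen coupling. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s:mp}, and Theorem \ref{T3} in the appendix.

\section{Preliminary existence and regularity results}\label{s:pre}

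Let $\U$ be the class of functions $u$ that lie in $W^{2,r}_{\rm loc}(\R^n)$ for all $r<\infty$ and have bounded $\nabla u$ and $\Delta u$. Sequences with uniform such bounds, normalized at a point, are precompact in $C^1_{\rm loc}$. For $\mu\in\R$ and bounded $g$ we consider
\begin{align}
-\Delta u+H(\nabla u)&=\mu-g,\label{HJ}\\
\Delta m+\nabla\cdot(mb)&=0.\label{FP}
\end{align}
Unless stated otherwise, $b=\nabla H(\nabla u)$ and $\cL=\Delta-b\cdot\nabla$. Homogeneity gives $b\cdot\nabla u=\gamma H(\nabla u)$ and $L(b)=(\gamma-1)H(\nabla u)$. Hence \eqref{HJ} implies
\begin{equation}\label{lyap}
\cL u=g-\mu-(\gamma-1)H(\nabla u)\le g-\mu .
\end{equation}

\subsection{Hamilton--Jacobi equations}

\begin{lemma}\label{lemHJ}
\begin{itemize}
\item[(a)] Every $u\in\U$ satisfies $\|\nabla u\|_\infty\le C\|{-\Delta u}+H(\nabla u)\|_\infty^{1/\gamma}$, with $C=C(n,H)$.
\item[(b)] If $0\le g\le G$ has compact support, then \eqref{HJ} has a solution with $0\le u\in\U$ and $0\le\mu\le G$.
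\item[(c)] If $u\in\U$ solves \eqref{HJ} and is bounded below, $\mu>0$, and $g\to0$ at infinity, then $u\ge c|x|-C$ for some $c,C>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Replacing $u$ by $\ell^{p-2}u(x_0+\ell\,\cdot)$ multiplies both sides by $\ell^{p-1}$. If the estimate fails, rescaling and passing to the limit therefore give $u\in\U$ with $\Delta u=H(\nabla u)$ and $|\nabla u|\le1=|\nabla u(0)|$. Since $H\in C^1$, we have $u\in W^{3,r}_{\rm loc}$. For $\xi=\nabla u(0)$, the function $\xi\cdot\nabla u$ solves $\cL(\xi\cdot\nabla u)=0$ and has a maximum at $0$, so it is identically $1$. Then $\nabla u\equiv\xi$ and $H(\xi)=0$, a contradiction.

(b) We may assume $g\not\equiv0$. We first work on a large torus containing $\operatorname{supp}g$. Send $v\in C^1$ to the mean-zero solution of $-\Delta u=c-H(\nabla v)-g$, where $c$ is the mean of $H(\nabla v)+g$. This map is compact. A fixed point of $t$ times this map, $0<t\le1$, solves
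\[
-\Delta u+tH(\nabla u)=c'-tg
\]
for a constant $c'$. Integration gives $c'\ge0$, and the strong maximum principle gives $c'\le tG$. Part (a), applied to $t^{p-1}u$, yields $|\nabla u|\le CG^{1/\gamma}$. By Schaefer's theorem there is a periodic solution of \eqref{HJ} with $\mu\in[0,G]$.

Outside $\operatorname{supp}g$ we have $-\Delta u+\gamma^{-1}b\cdot\nabla u\ge0$, so $u$ attains its minimum on $\operatorname{supp}g$. Normalize this minimum to be $0$ and let the period tend to infinity.

(c) Assume $u\ge0$, let $|x_0|$ be large, and put $R=|x_0|/2$. For a fixed small $\kappa>0$, the function $\psi=\kappa(R^2-|x-x_0|^2)/R$ satisfies $-\Delta\psi+H(\nabla\psi)<\mu/2\le\mu-g$ in $B_R(x_0)$. By comparison, $u(x_0)\ge\kappa R$.
\end{proof}

\subsection{Fokker--Planck equations}

We use the following standard facts \cite[Chapters 1--4]{BKRS}. Let $b$ be any continuous vector field with $|b|\le B$.
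\begin{itemize}
\item[(P1)] A nonzero, nonnegative distributional solution $m\in L^1_{\rm loc}$ of \eqref{FP} is positive and lies in $W^{1,r}_{\rm loc}$ for all $r<\infty$. It satisfies Harnack's inequality $\sup m\le C(n)\inf m$ on balls of radius $1/B$, and $\|\nabla m\|_{L^r(B_1(x))}\le C(n,r,B)\,m(x)$.
\item[(P2)] Any two positive integrable solutions are proportional.
\item[(P3)] A positive integrable solution exists if there is a function $V\to+\infty$ at infinity which, outside some ball, is $C^2$ and satisfies $\cL V\le-c<0$.
\end{itemize}
By (P1), nonnegative integrable solutions tend to $0$ at infinity.

The functional $I$ is convex, homogeneous of degree one and translation invariant, and $I(m(t\,\cdot))=t^{p-n}I(m)$. Let $m_\delta(x)$ be the average of $m$ over $B_\delta(x)$. Inequalities of the following type appear in \cite{CC,CKWZ}.

\begin{lemma}\label{lemI}
For $1<r\le q$ and $\theta=n(r-1)/(pr)\in(0,1]$,
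\begin{equation}\label{GN}
\|m\|_r\le CI(m)^\theta\|m\|_1^{1-\theta},\qquad \|m-m_\delta\|_1\le C\delta\, I(m)^{1/p}\|m\|_1^{1/\gamma}.
\end{equation}
Sequences with bounded mass and bounded $I$ are precompact in $L^1_{\rm loc}$, and $I$ is lower semicontinuous along them.
\end{lemma}

\begin{proof}
Let $\Delta m=\nabla\cdot w$. H\"older's inequality gives, for every measurable $E$ and every $r\ge1$,
\begin{equation}\label{holder}
\|w\|_{L^s(E)}\le C\Big(\int mL(-w/m)\Big)^{1/p}\|m\|_{L^r(E)}^{1/\gamma},\qquad\frac1s=\frac1p+\frac1{\gamma r}.
\end{equation}
The field $k_\delta=-|\partial B_1|^{-1}x|x|^{-n}(1-|x|^n/\delta^n)_+$ is the gradient of a compactly supported function. Its divergence is $|B_\delta|^{-1}1_{B_\delta}$ minus the Dirac mass at $0$. Hence $m_\delta-m=k_\delta*w$. This gives the second estimate, and with it the precompactness.

For the first estimate we may assume $m\in L^r$, because mollification does not increase $I$. We have $1/s-1/r=\theta/n$. Young's convolution inequality if $\theta<1$, and the Hardy--Littlewood--Sobolev inequality if $\theta=1$, give
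\[
\|m\|_r\le C\delta^{-p\theta}\|m\|_1+C\delta^{1-\theta}I(m)^{1/p}\|m\|_r^{1/\gamma}.
\]
Absorb the last factor and optimize in $\delta$.

Finally, let $m_k\to m$ in $L^1_{\rm loc}$. By \eqref{holder} with $r=1$, nearly optimal fields $w_k$ are bounded in $L^1$ and locally equi-integrable. So they converge weakly in $L^1_{\rm loc}$ along a subsequence. The integrand is convex and lower semicontinuous in $(m,w)$, and the last claim follows.
\end{proof}

If $v\in\U$, $m,w\in L^1$ and $\Delta m=\nabla\cdot w$, then
\begin{equation}\label{ibp}
\int m\Delta v=-\int w\cdot\nabla v .
\end{equation}
To see this, test with $\chi_Rv$, where $\chi_R=\chi(\cdot/R)$ is a standard cutoff, and note that $v\nabla\chi_R$ is uniformly bounded. In particular, $\int m\cL v=0$ for integrable solutions $m$ of \eqref{FP}.

If $u\in\U$ solves \eqref{HJ}, then \eqref{ibp} gives, for every such pair with $m\ge0$,
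\begin{equation}\label{fenchel}
\int mL\Big(-\frac wm\Big)+\int(\mu-g)m=\int m\Big[L\Big(-\frac wm\Big)+H(\nabla u)+\frac wm\cdot\nabla u\Big]\ge0 .
\end{equation}
Equality holds if and only if $w=-mb$. So $I(m)\ge\int(g-\mu)m$ always. If $m$ solves \eqref{FP}, then $w=-mb$ attains $I(m)$ and
\begin{equation}\label{nehari}
I(m)=\int(g-\mu)m=(\gamma-1)\int mH(\nabla u).
\end{equation}

\begin{lemma}\label{minp}
Let $u\in\U$, and suppose that \eqref{FP} has a positive integrable solution $m$.
\begin{itemize}
\item[(a)] If $v\in\U$ and $\cL v<0$ a.e.\ outside $\overline B_R$, then $v\ge\min_{\overline B_R}v$ in $\R^n$.
\item[(b)] If $u$ solves \eqref{HJ}, $\mu>0$, and $g\to0$ at infinity, then $u\ge c|x|-C$ and $m\le C\exp(-c|x|)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $k=\min_{\overline B_R}v$. Take a smooth concave $\vartheta$, with $\vartheta'$ and $\vartheta''$ bounded, such that $\vartheta'>0$ on $(-\infty,k)$ and $\vartheta'=0$ on $[k,\infty)$. Then
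\[
0=\int m\cL\vartheta(v)\le\int m\,\vartheta'(v)\cL v ,
\]
which forces $\{v<k\}=\emptyset$.

(b) By \eqref{lyap} and (a), $u$ is bounded below, so Lemma \ref{lemHJ}(c) applies. Choose $\kappa>0$ with $\kappa|\nabla u|^2\le\mu/4$, and take $\vartheta'(t)=\exp(\kappa\min\{t,k\})$. From $\int m\cL\vartheta(u)=0$ and \eqref{lyap} we get
\[
\frac\mu2\int m\,\vartheta'(u)\le\int m\,\vartheta'(u)(g-\mu/4)_+\le C ,
\]
uniformly in $k$. Thus $m\exp(\kappa u)\in L^1$, and Harnack's inequality gives the pointwise bound.
\end{proof}

The next identity is the Pohozaev identity of \cite{C16}. We include a proof because no decay of $m$ is known in advance.

\begin{lemma}\label{poho}
Assume {\rm(F1)}. Let $u\in\U$ and $0\le m\in L^1\cap L^\infty$, $m\not\equiv0$, solve \eqref{HJ}--\eqref{FP} with $g=f(m)$. Then $u\in C^2$ and
\begin{equation}\label{P}
pI(m)=n\int\big(mf(m)-F(m)\big).
\end{equation}
If {\rm(F3)} holds, then $\mu>0$, $m$ decays exponentially, and $m\in W^{1,r}(\R^n)$ for all $1\le r<\infty$.
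\end{lemma}

\begin{proof}
By (P1), $f(m)\in W^{1,r}_{\rm loc}$, so $u\in W^{3,r}_{\rm loc}\subset C^2$. Differentiating \eqref{HJ} gives
\[
\cL(x\cdot\nabla u)=x\cdot\nabla f(m)+2\Delta u-\gamma H(\nabla u).
\]
Test \eqref{FP} with $\chi_R\,x\cdot\nabla u$. The terms containing derivatives of $\chi_R$ are at most $C\int_{|x|\ge R}m(1+|D^2u|)$. This tends to $0$, by Harnack's inequality and the uniform $L^r$ bound for $D^2u$ on unit balls.

Now use $m\nabla f(m)=\nabla(mf(m)-F(m))$ and $\int m\Delta u=\gamma\int mH(\nabla u)$. We obtain $\gamma\int mH(\nabla u)=n\int(mf(m)-F(m))$, which is \eqref{P} by \eqref{nehari}. Combining \eqref{P} with \eqref{nehari},
\[
p\mu\int m=\int\big(nF(m)-(n-p)mf(m)\big).
\]
This is positive under (F3). Lemma \ref{minp}(b) and (P1) give the remaining claims.
\end{proof}

\section{Auxiliary MFG systems with frozen coupling}\label{s:aux}

In this section and the next we assume (H) and (F1)--(F3). Fix $M$, and write $X=X_M$ and $X^T=\{m\in X:I(m)\le T\}$. Let $F^*(t)=\int_0^tf^{-1}$ be the conjugate of $F$. For $g\ge0$ and $m\in X$ define
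\begin{gather*}
N(g)=\int F^*(g),\qquad \Lambda(g)=\sup_{z\in X}\Big(\int gz-I(z)\Big),\\
\Psi(g,m)=N(g)+I(m)-\int gm,\qquad \Phi(g)=\inf_{m\in X}\Psi(g,m)=N(g)-\Lambda(g).
\end{gather*}
Young's inequality gives
\begin{equation}\label{dual}
J(m)\le\Psi(g,m),\qquad J(m)=\Psi(f(m),m).
\end{equation}
The functional $\Lambda$ is convex and nondecreasing, and $M$-Lipschitz for the $L^\infty$ norm. It is nonnegative because $\inf_XI=0$.

\subsection{Existence and truncation}

\begin{lemma}\label{frozen}
Let $0\le g\le G$ have compact support, and let $(u,\mu)$ be given by Lemma \ref{lemHJ}(b). Then $\Lambda(g)=M\mu$. If $\Lambda(g)>0$, the supremum is attained by a solution $m_g\in X$ of \eqref{FP}, and
\[
\|m_g\|_\infty\le CG^{n/(pq)}\|m_g\|_q .
\]
\end{lemma}

\begin{proof}
By \eqref{fenchel}, $0\le\Lambda(g)\le M\mu$. This settles the case $\mu=0$. If $\mu>0$, then \eqref{lyap} and Lemma \ref{lemHJ}(c) show that (P3) applies with $V=u$. This gives $m_g$, and \eqref{nehari} gives $\int gm_g-I(m_g)=M\mu$. By Lemma \ref{lemHJ}(a), $|b|\le CG^{1/p}$. The last estimate is then Harnack's inequality on balls of radius comparable to $G^{-1/p}$.
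\end{proof}

The next lemma reduces matters to bounded $g$. It takes the place of the maximal regularity estimates used in \cite{CKWZ,KTZ}.

\begin{lemma}\label{trunc}
For every $T$ there are constants $T'$ and $K$ with the following property. If $m\in X^T$ and $0\le g\le2f(m)$, then
\begin{equation}\label{coer}
\int gz\le\tfrac12I(z)+T'\qquad\text{for all }z\in X,
\end{equation}
and for $K\le t_1\le t_2\le\infty$,
\begin{equation}\label{tr}
\Lambda(g\wedge t_2)-\Lambda(g\wedge t_1)\le\frac14\int_{t_1}^{t_2}f^{-1}(t/2)\,|\{g>t\}|\,dt .
\end{equation}
In particular, $t\mapsto\Phi(g\wedge t)$ is nondecreasing on $[K,\infty]$.
\end{lemma}

\begin{proof}
By (F2), $f(s)\le\eps s^{q-1}+C_\eps$. By \eqref{GN}, $\|z\|_q\le C(I(z)+M)$. H\"older's inequality now gives \eqref{coer}.

By monotone convergence, it suffices to prove \eqref{tr} for compactly supported $g$ and $t_2<\infty$. The function $\ell(t)=\Lambda(g\wedge t)$ is nondecreasing and Lipschitz. Suppose $\ell(t)>0$. Using $m_{g\wedge t}$ as a competitor at lower levels, we find for a.e.\ such $t$
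\[
\ell'(t)\le\|m_{g\wedge t}\|_\infty\,|\{g>t\}| .
\]
By \eqref{coer}, $I(m_{g\wedge t})\le2T'$. Since $n/(pq)\le1/(q-1)$, Lemma \ref{frozen} gives $\|m_{g\wedge t}\|_\infty\le Ct^{1/(q-1)}$ for $t\ge1$. By (F2), this is at most $\frac14f^{-1}(t/2)$ for $t\ge K$, if $K$ is large. This proves \eqref{tr}.

The last claim follows from $N(g\wedge t_2)-N(g\wedge t_1)=\int_{t_1}^{t_2}f^{-1}(t)|\{g>t\}|\,dt$.
\end{proof}

\subsection{A second-order criterion for compactness}

The following lemma is the main step. It says that if $\Lambda$ has bounded second derivative in a localized direction, then the maximizers lose no mass.

\begin{lemma}\label{tight}
Let $0\le g_k\le G$ have compact supports and converge a.e.\ to a function $g$ that tends to $0$ at infinity. Assume that $\Lambda(g_k)\to M\mu>0$, and put $m_k=m_{g_k}$. Let $0\le\zeta_k\le1_{B_1}$ satisfy $\int\zeta_km_k\to M\omega>0$. Suppose that, for some positive $s_k\to0$ and some constant $C$,
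\begin{equation}\label{second}
\Lambda(g_k+s_k\zeta_k)\le\Lambda(g_k)+s_k\int\zeta_km_k+Cs_k^2 .
\end{equation}
Then a subsequence of $m_k$ converges locally uniformly to a function $m$ with $\int m=M$. Moreover, $m$ solves \eqref{FP} for some solution $u\in\U$ of \eqref{HJ} with data $(g,\mu)$.
\end{lemma}

\begin{proof}
Let $(u_k,\mu_k)$ and $(\tilde u_k,\tilde\mu_k)$ be the solutions of \eqref{HJ} for $g_k$ and $g_k+s_k\zeta_k$, with drifts $b_k$ and $\tilde b_k$. Their gradients are uniformly bounded. Along a subsequence, $u_k-u_k(0)\to u$ in $C^1_{\rm loc}$, $m_k\to m$ locally uniformly by (P1), and $\zeta_k\to\zeta$ weakly-$*$ in $L^\infty$. The limits solve \eqref{HJ}--\eqref{FP}, and
\[
\int m\le M,\qquad\int\zeta m=M\omega .
\]
So $m>0$. By Lemma \ref{minp}(b), $u\to+\infty$ at infinity. After adding a constant, $u\ge0$.

\emph{Step 1: a nonnegative solution of the linearized equation.} Put $v_k=\tilde u_k-u_k$ and $\omega_k=(\tilde\mu_k-\mu_k)/s_k$. Using $m_k$ as a competitor, together with \eqref{second}, we get
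\begin{equation}\label{omega}
0\le M\omega_k-\int\zeta_km_k\le Cs_k .
\end{equation}
Hence $\omega_k\to\omega$. Subtracting the two equations gives
\begin{equation}\label{diff}
\Delta v_k=H(\nabla\tilde u_k)-H(\nabla u_k)+s_k(\zeta_k-\omega_k).
\end{equation}
By convexity of $H$, we have $\Delta v_k-\tilde b_k\cdot\nabla v_k\le s_k(\zeta_k-\omega_k)$, which is negative outside $\overline B_1$. Lemma \ref{minp}(a), applied with $\tilde u_k$, shows that
\[
\phi_k=\big(v_k-\min\nolimits_{\overline B_1}v_k\big)/s_k\ge0\quad\text{in }\R^n .
\]
By \eqref{diff}, $\Delta\phi_k-\bar b_k\cdot\nabla\phi_k=\zeta_k-\omega_k$, where $\bar b_k=\int_0^1\nabla H(\nabla u_k+t\nabla v_k)\,dt$ is uniformly bounded. Each $\phi_k$ vanishes somewhere in $\overline B_1$. The Harnack inequality with right-hand side \cite[Theorems 8.17 and 8.18]{GT} therefore bounds $\phi_k$ locally, and so $\phi_k$ is bounded in $W^{2,r}_{\rm loc}$. Along a subsequence, $\phi_k\to\phi$ in $C^1_{\rm loc}$ and $\bar b_k\to b$ locally uniformly. Thus
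\[
\phi\ge0,\qquad\cL\phi=\zeta-\omega .
\]

\emph{Step 2: $\int m|\Delta\phi|<\infty$.} Let $\mathcal B_k=H(\nabla\tilde u_k)-H(\nabla u_k)-b_k\cdot\nabla v_k\ge0$. We integrate \eqref{diff} against $m_k$. By \eqref{ibp} and \eqref{omega},
\[
\int m_k\mathcal B_k=s_k\Big(M\omega_k-\int\zeta_km_k\Big)\le Cs_k^2 .
\]
The function $H^{1/\gamma}$ is the gauge of the convex set $\{H\le1\}$, so it is convex. Hence, for $\xi\ne0$,
\[
H(\xi+\eta)\ge H(\xi)\Big(1+\frac{\nabla H(\xi)\cdot\eta}{\gamma H(\xi)}\Big)_+^\gamma .
\]
At every point where $\nabla u\neq0$, a Taylor expansion now gives
\[
\liminf_k\frac{\mathcal B_k}{s_k^2}\ge\frac{(b\cdot\nabla\phi)^2}{2pH(\nabla u)} .
\]
Recall that $H(\nabla u)$ is bounded, and that $b=0$ where $\nabla u=0$. Fatou's lemma therefore yields $\int m(b\cdot\nabla\phi)^2<\infty$. Since $\Delta\phi=b\cdot\nabla\phi+\zeta-\omega$, the claim follows.

\emph{Step 3: $\int m\cL\phi\le0$.} On $B_\delta(x)$, write $\phi$ as a Green potential plus a harmonic function. The harmonic part $\psi$ is nonnegative, so $|\nabla\psi(x)|\le(n/\delta)\psi(x)$. Consequently
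\begin{equation}\label{grad}
|\nabla\phi(x)|\le\frac n\delta\,\phi(x)+E_\delta(x),\qquad E_\delta(x)=C\int_{B_\delta(x)}\frac{|\Delta\phi(y)|}{|x-y|^{n-1}}\,dy .
\end{equation}
By Step 2 and Harnack's inequality for $m$, we have $\int mE_\delta<\infty$ for every $\delta$. Fix $\delta$ so large that $2n\|\nabla u\|_\infty/\delta\le\mu/2$.

Take a smooth convex $\vartheta$ with $\vartheta(t)=-t$ for $t\le-1$ and $\vartheta(t)=0$ for $t\ge1$. Then $-1\le\vartheta'\le0$, and $\vartheta_R:=\vartheta(u-R)$ has compact support. Write $\vartheta_R'=\vartheta'(u-R)$. By \eqref{lyap} and \eqref{grad},
\begin{align*}
\cL(\phi\vartheta_R)&\ge\vartheta_R\cL\phi+|\vartheta_R'|\big(\phi(\mu-g)-2|\nabla u||\nabla\phi|\big)\\
&\ge\vartheta_R\cL\phi-\phi\,(g-\mu/2)_+-CE_\delta .
\end{align*}
The function $(g-\mu/2)_+$ has compact support, and $\int m\cL(\phi\vartheta_R)=0$. Hence $\int m\vartheta_R\cL\phi\le C$ with $C$ independent of $R$. Since $\vartheta_R/R\to1$ boundedly as $R\to\infty$, the claim follows.

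Step 3 says that $M\omega-\omega\int m\le0$. Hence $\int m=M$.
\end{proof}

\section{Existence of mountain-pass solutions}\label{s:mp}

By (F1) and (F2), for every $\eps>0$ we have
\[
|f(s)-f(t)|\le\eps(1+s^{q-1}+t^{q-1})+C_\eps\min\{|s-t|,1\}
\]
and $f(s)\le\eps s^{q-1}+C_\eps$. Together with \eqref{GN}, this has the following consequence.
\begin{itemize}
\item[(U)] The quantities $\int F(m)$, $\int mf(m)$ and $\Psi(f(m),z)$ are uniformly continuous functions of $m\in X^T$ for the $L^1$ distance. For the last one, this holds uniformly for $z$ with $I(z)$ bounded.
\end{itemize}
Since $I$ is convex, replacing a path by a fine inscribed polygon does not increase $\sup I$, and increases $\sup J$ as little as we wish. Along a polygonal path, $I$ and $J$ are continuous, because $I$ is convex and lower semicontinuous. In particular, the level \eqref{level} satisfies $e_{MP}\ge\beta$.

Fix $e>0$. For $m,m'\in\{J<e\}$, write $m\sim m'$ if they are joined by a path with $\sup J<e$. This is an equivalence relation, and each element is equivalent to its translates.

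If $\Phi(g)<e$, the set $\{m:\Psi(g,m)<e\}$ is nonempty and convex. By \eqref{dual} it lies in a single class, which we denote by $[g]$. We use the following observation.
\begin{itemize}
\item[(C)] Suppose that $\Phi(g_t)<e$ for $t$ in an interval, and that $t\mapsto\Psi(g_t,m)$ is continuous for each $m$. Then $[g_t]$ is locally constant, hence constant.
\end{itemize}

\subsection{Palais--Smale sequences}

We call $(m_k)$ a \emph{Palais--Smale sequence} if it lies in some $X^T$ and both $J(m_k)$ and $\Phi(f(m_k))$ tend to $e$. In particular,
\begin{equation}\label{PS}
\int f(m_k)m_k-I(m_k)=\Lambda(f(m_k))+o(1).
\end{equation}
A \emph{profile} is a nonzero $L^1_{\rm loc}$ limit of translates $m_k(\cdot+y_k)$ along a subsequence. We pass to subsequences without further comment.

\begin{lemma}\label{profiles}
Let $(m_k)$ be a Palais--Smale sequence. There are $K,\mu>0$ and compactly supported functions $0\le g_k\le f(m_k)\wedge K$ such that
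\begin{equation}\label{gk}
\Lambda(g_k)\to M\mu,\qquad N(g_k)=N(f(m_k))+o(1)\to e+M\mu ,
\end{equation}
and the following hold.
\begin{itemize}
\item[(a)] If $J(m_k)<e$, then $\Phi(g_k)<e$ and $m_k\in[g_k]$.
\item[(b)] A profile exists. Every profile $m^1$ is the density of a solution of \eqref{MFG} with $\lambda=-\mu$ and mass $M_1\le M$. Along the same translations, $g_k\to f(m^1)$ a.e.
\item[(c)] Let $m_k\to m^1\ne0$ in $L^1_{\rm loc}$. If $M_1=M$, then $J(m^1)=e$. If $M_1<M$, there is a second profile $m^2$, obtained with $|y_k|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $K$ from Lemma \ref{trunc}, and put $d_k=\int(f(m_k)-K)_+m_k$. We apply \eqref{tr} to $\hat g_k=f(m_k)+(f(m_k)-K)_+$, with $t_1=K$ and $t_2=\infty$. Since $f^{-1}(\hat g_k/2)\le m_k$, this gives
\[
\Lambda(\hat g_k)\le\Lambda(f(m_k))+\tfrac12d_k .
\]
On the other hand, \eqref{PS} gives $\Lambda(\hat g_k)\ge\Lambda(f(m_k))+d_k-o(1)$. So $d_k\to0$.

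If $J(m_k)<e$, then Lemma \ref{trunc} and (C) give $m_k\in[f(m_k)]=[f(m_k)\wedge K]$. Set $g_k=(f(m_k)\wedge K)1_{B_{R_k}}$ with $R_k$ large. Then (a) holds and
\begin{equation}\label{close}
\int(f(m_k)-g_k)m_k\to0 .
\end{equation}
By \eqref{PS} and \eqref{close}, replacing $f(m_k)$ by $g_k$ changes $N$ and $\Lambda$ by $o(1)$. This proves \eqref{gk} for some $\mu\in[0,K]$. It also gives
\begin{equation}\label{almost}
\int g_km_k-I(m_k)\to M\mu .
\end{equation}

(b) Let $u_k$ solve \eqref{HJ} for $g_k$, with drift $b_k$, and let $w_k$ be nearly optimal for $I(m_k)$. By \eqref{almost}, the right-hand side of \eqref{fenchel} for $(u_k,m_k,w_k)$ tends to $0$. The function $L(v)+H(\xi)-v\cdot\xi$ is continuous, is superlinear in $v$, and vanishes only at $v=\nabla H(\xi)$. So, for bounded $\xi$,
\[
|v-\nabla H(\xi)|\le\eps+C_\eps\big(L(v)+H(\xi)-v\cdot\xi\big).
\]
Hence $\|w_k+m_kb_k\|_1\to0$.

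Let $m^1$ be a profile. By \eqref{close}, the translates of $g_k$ converge a.e.\ to $f(m^1)$; in particular $m^1$ is bounded. The normalized translates of $u_k$ converge in $C^1_{\rm loc}$. Passing to the limit gives \eqref{HJ}--\eqref{FP} with $g=f(m^1)$, and Lemma \ref{poho} applies.

It remains to show that a profile exists. Let $E$ be a set on which $(m_k)_\delta\le\eps$. At each point of $E$, either $m_k\le2\eps$ or $m_k\le2(m_k-(m_k)_\delta)$. By \eqref{GN},
\begin{equation}\label{vanish}
\int_Eg_km_k\le f(2\eps)M+CK\delta .
\end{equation}
If there were no profile, then $\|(m_k)_\delta\|_\infty\to0$ for each $\delta$. We would get $N(g_k)\le\int g_km_k\to0$, contradicting \eqref{gk}. So a profile exists, and $\mu>0$ by Lemma \ref{poho}.

(c) If $M_1=M$, then $m_k\to m^1$ in $L^1$. By (U), \eqref{close}, \eqref{almost} and \eqref{nehari}, we have $I(m_k)\to I(m^1)$. Hence $J(m^1)=e$.

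Suppose now that there is no profile with $|y_k|\to\infty$. Given $\eps$ and $\delta$, estimate \eqref{vanish} then applies to $E=\{|x|>R\}$ for large $R$ and $k$. Hence $\int g_km_k\to\int f(m^1)m^1$. By \eqref{almost}, lower semicontinuity and \eqref{nehari},
\[
M\mu\le\int f(m^1)m^1-I(m^1)=M_1\mu .
\]
So $M_1=M$.
\end{proof}

For a profile $m^j$ of mass $M_j$, put $z^j=(M/M_j)m^j\in X$. By \eqref{nehari},
\begin{equation}\label{zj}
I(z^j)-\int f(m^j)z^j=-M\mu .
\end{equation}

\subsection{Split configurations do not form a mountain pass}

\begin{lemma}\label{bypass}
Let $(m_k)$ be a Palais--Smale sequence with $J(m_k)<e$. Suppose that $m_k\to m^1$ in $L^1_{\rm loc}$, with $0<M_1<M$. Then $J(z^1)<e$, and $m_k\sim z^1$ along a subsequence.
\end{lemma}

\begin{proof}
Let $g_k$, $m^2$ and $y_k$ be as in Lemma \ref{profiles}, and put $z^2_k=z^2(\cdot-y_k)$.

\emph{Step 1: $z^1\sim z^2$.} Fatou's lemma on disjoint balls and \eqref{gk} give
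\[
N(f(m^1))+N(f(m^2))\le e+M\mu .
\]
Let $g=\max\{f(m^1),f(m^2)\}$. Both functions are positive everywhere, so $N(g)<e+M\mu$. By \eqref{zj}, $\Psi(g,z^j)<e$ for $j=1,2$. Hence $z^1\sim z^2\sim z^2_k$.

\emph{Step 2: transfer of mass.} Put
\[
\kappa=\tfrac12\min_{\overline B_1}f(m^1),\qquad\zeta_k=1_{B_1\cap\{g_k\ge\kappa\}},\qquad\nu=\int_{B_1}m^1>0 .
\]
Then $\zeta_k\to1_{B_1}$ a.e. For $|s|\le\kappa/2$ let $n_k(s)=N(g_k+s\zeta_k)$. Since $F^*\in C^2((0,\infty))$, we have $|n_k''|\le C$ and $n_k'(0)\to\nu$. By \eqref{gk} and \eqref{zj}, uniformly in $s$,
\begin{align*}
\Psi(g_k+s\zeta_k,z^1)&\le e-s\nu\,(M/M_1-1)+Cs^2+o(1),\\
\Psi(g_k+s\zeta_k,z^2_k)&\le e+s\nu+Cs^2+o(1).
\end{align*}
We use the first bound for $s\ge0$ and the second for $s\le0$. For some fixed $s_0,c>0$, the continuous function $\varphi_k(s)=\Phi(g_k+s\zeta_k)$ then satisfies
\begin{equation}\label{tent}
\varphi_k(s)\le e-c|s|+o(1)\qquad\text{on }[-s_0,s_0].
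\end{equation}
Moreover, for large $k$, we have $z^1\in[g_k+s_0\zeta_k]$ and $z_k^2\in[g_k-s_0\zeta_k]$.

Recall that $\varphi_k(0)<e$ and $m_k\in[g_k]$. If $\varphi_k<e$ on $[0,s_0]$ or on $[-s_0,0]$, then (C) and Step 1 give $m_k\sim z^1$. It remains to rule out that both alternatives fail for all large $k$.

\emph{Step 3: there is no barrier.} Suppose that $\varphi_k(s_k^\pm)\ge e$ for some $-s_0\le s_k^-<0<s_k^+\le s_0$. By \eqref{tent}, $s_k^\pm\to0$. So $\varphi_k$ has a local minimum at a point $\sigma_k\to0$.

Put $\hat g_k=g_k+\sigma_k\zeta_k$. Then $\Lambda(\hat g_k)\to M\mu>0$, so $\hat m_k=m_{\hat g_k}$ exists. For each $k$ and all sufficiently small $|s|$,
\[
s\int\zeta_k\hat m_k\le\Lambda(\hat g_k+s\zeta_k)-\Lambda(\hat g_k)\le n_k(\sigma_k+s)-n_k(\sigma_k)\le sn_k'(\sigma_k)+Cs^2 .
\]
Therefore $\int\zeta_k\hat m_k=n_k'(\sigma_k)\to\nu$, and \eqref{second} holds for $\hat g_k$.

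By Lemma \ref{tight}, $\hat m_k\to\hat m$ locally uniformly, with $\int\hat m=M$ and $\int_{B_1}\hat m=\nu$. Here $\hat m$ solves \eqref{FP} for some solution $\hat u$ of \eqref{HJ} with data $(f(m^1),\mu)$. By \eqref{nehari}, the density $m^1$ and its optimal field give equality in \eqref{fenchel} for $\hat u$. So $m^1$ solves the same Fokker--Planck equation as $\hat m$. By (P2), $\hat m=(M/M_1)m^1$. This gives $\nu=(M/M_1)\nu$, which is impossible.
\end{proof}

\begin{proposition}\label{core}
Let $e>0$, let $A$ be an equivalence class of $\{J<e\}$, and let $A'=\{J<e\}\setminus A$. Suppose that there are a constant $T$ and polygonal paths $h_k$ from $A$ to $A'$ such that $\max J(h_k)\to e$, and $I(h_k(t))\le T$ whenever $J(h_k(t))\ge e$. Then \eqref{MFG} has a solution with $J(m)=e$ and with the properties listed in Theorem \ref{T1}.
\end{proposition}

\begin{proof}
By Lemmas \ref{profiles} and \ref{poho}, it suffices to find a Palais--Smale sequence with a profile of mass $M$. Let $d$ be the $L^1$ distance between $A\cap X^{T+1}$ and $A'\cap X^{T+1}$.

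\emph{Case 1: $d=0$.} Take $a_k\in A\cap X^{T+1}$ and $a_k'\in A'\cap X^{T+1}$ with $\|a_k-a_k'\|_1\to0$. We have $\Phi(f(a_k))\le J(a_k)<e$.

Suppose that $\Psi(f(a_k),z_k)\le e-\eta$ along a subsequence, for some $z_k\in X$ and $\eta>0$. By \eqref{coer}, $I(z_k)$ is bounded. By (U), $\Psi(f(a_k'),z_k)<e$ for large $k$. Then $a_k\sim z_k\sim a_k'$, which is false.

So $(a_k)$ is a Palais--Smale sequence, and by symmetry so is $(a_k')$. After a common translation, both converge in $L^1_{\rm loc}$ to the same profile $m^1$. If $M_1<M$, two applications of Lemma \ref{bypass} give $a_k\sim z^1\sim a_k'$, which is again false. So $M_1=M$.

\emph{Case 2: $d>0$.} Let
\[
t_0=\sup\{t:h_k(t)\in A\},\qquad t_1=\inf\{t>t_0:J(h_k(t))<e\}.
\]
On $[t_0,t_1]$ we have $J\ge e$, and hence $I\le T$. Since $I$ is continuous along $h_k$, the point $h_k(t_0)$ lies in the closure of $A\cap X^{T+1}$, and $h_k(t_1)$ lies in the closure of $A'\cap X^{T+1}$. So some point $m_k\in h_k([t_0,t_1])$ is at distance at least $d/2$ from both sets. Thus $J(m_k)\to e$, and
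\begin{equation}\label{locmin}
J(m)\ge e\qquad\text{if }m\in X^{T+1}\text{ and }\|m-m_k\|_1<d/2 .
\end{equation}

Let $z_k\in X$ be any sequence with $I(z_k)$ bounded. For a fixed small $t>0$, \eqref{locmin} applies to $m_k^t=(1-t)m_k+tz_k$. By convexity of $I$,
\begin{equation}\label{breg}
e\le J(m_k^t)\le(1-t)J(m_k)+t\Psi(f(m_k),z_k)-R_k ,
\end{equation}
where
\[
R_k=\int\big[F(m_k^t)-F(m_k)-f(m_k)(m_k^t-m_k)\big]\ge0 .
\]
First let $z_k$ nearly minimize $\Psi(f(m_k),\cdot)$, which is allowed by \eqref{coer}. Then \eqref{breg} shows that $(m_k)$ is a Palais--Smale sequence.

Translate so that $m_k\to m^1\neq0$ in $L^1_{\rm loc}$ and a.e., and now take $z_k=z^1$. By \eqref{gk} and \eqref{zj}, $\limsup\Psi(f(m_k),z^1)\le e$. If $M_1<M$, Fatou's lemma and the strict convexity of $F$ give $\liminf R_k>0$, which contradicts \eqref{breg}. So $M_1=M$.
\end{proof}

\subsection{Proofs of Theorems \ref{T1} and \ref{T2}}\label{ss:proofs}

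For $m\in X$ put $m^{(t)}=t^nm(t\,\cdot)\in X$. Then
\begin{equation}\label{dil}
I(m^{(t)})=t^pI(m),\qquad t\frac d{dt}J(m^{(t)})=pJ(m^{(t)})-n\int D(m^{(t)}).
\end{equation}
By (F2) and Fatou's lemma, $J(m^{(t)})\to-\infty$ as $t\to\infty$. So the class of paths in \eqref{level} is not empty.

We apply Proposition \ref{core} with $e=e_{MP}$, taking for $A$ the class that contains the convex set $\{I\le\beta/2\}$. By the definition of $e_{MP}$, every path in \eqref{level} ends in $A'$. Only the bound on $I$ has to be arranged.

\begin{proof}[Proof of Theorem \ref{T2}]
We claim that there is $T>\rho$ such that
\begin{equation}\label{Dbig}
I(m)\ge T\ \text{ and }\ J(m)\le e+1\quad\Longrightarrow\quad n\int D(m)\ge p(e+1)+1 .
\end{equation}
Suppose that $J(m)\le e+1$ and that the last inequality fails. We have $D\ge0$ on some interval $[s_1,\infty)$ and $|D(s)|\le Cs$ on $[0,s_1]$. Hence $\int_{\{m>s_1\}}D(m)\le C_1$, with $C_1$ independent of $m$. By (F5), $(F(s)/s)^{q'}\le\eps D(s)$ for $s\ge s_\eps>s_1$. For small $\eps$, H\"older's inequality and \eqref{GN} give
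\[
\int F(m)\le f(s_\eps)M+(\eps C_1)^{1/q'}\|m\|_q\le C+\tfrac12I(m).
\]
So $I(m)\le2(e+1+C)$, and \eqref{Dbig} follows.

Take a polygonal path as in \eqref{level} with $\max J\le e+1/k$. If it reaches $\{I=T\}$, stop at the first such point $m$ and continue along $m^{(t)}$, $t\ge1$. By \eqref{dil} and \eqref{Dbig}, $t\frac d{dt}J\le-1$ along this curve. Hence $J<0$ at $t=\exp(e+2)$. The new path is admissible in \eqref{level}, still has $\sup J\le e+1/k$, and satisfies $I\le T\exp(p(e+2))$. Proposition \ref{core} applies to fine inscribed polygons.

Finally, $F(s)\le C(s+s^q)$. Let $M\le1$ and $I(m)=\rho$. By \eqref{GN},
\[
J(m)\ge\rho-CM-C\rho^{n(q-1)/p}.
\]
The last exponent exceeds $1$. So a fixed small $\rho$ is a barrier for all small $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By (F4), $F(s)\le\eps s^{1+\alpha_*}+C_\eps s^q$. By \eqref{GN}, there is $\rho_0>0$ such that $I/2\le J\le I$ on $\{I\le\rho_0\}$. So every $\rho\le\rho_0$ is a barrier, and $J<0$ implies $I>\rho_0$. Every polygonal path from $\{I\le\rho_0/2\}$ to $\{J<0\}$ therefore reaches $J\ge\rho_0/2$. The set $\{I\le\rho_0/2\}$ is convex, and $J\le\rho_0/2$ on it. Hence every starting point in this set gives the same level $e_{MP}(M)$.

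Under (F5), Theorem \ref{T2} applies for every $M$. In the general case we use the maps $S_tm=m(\cdot/t)$, $t>1$, which multiply the mass by $t^n$. They satisfy
\begin{equation}\label{St}
J(S_tm)=t^nJ(m)-(t^p-1)I(S_tm).
\end{equation}
Hence $e_{MP}(t^nM)\le t^ne_{MP}(M)$. So $e_{MP}(M)/M$ is nonincreasing, and $e_{MP}$ is differentiable almost everywhere.

Let $M$ be a point of differentiability, put $e=e_{MP}(M)$, and let $t_k\downarrow1$. Choose polygonal paths $\tilde h_k$ of mass $t_k^{-n}M$ that start with $I$ sufficiently small, end in $\{J<0\}$, and satisfy
\[
\max J(\tilde h_k)\le e_{MP}(t_k^{-n}M)+t_k-1 .
\]
By \eqref{St}, the paths $h_k=S_{t_k}\tilde h_k$ are admissible for the mass $M$, and
\[
J(h_k)\le e+C(t_k-1)-(t_k^p-1)I(h_k).
\]
So $\max J(h_k)\to e$, and $I(h_k)\le C$ wherever $J(h_k)\ge e$. Proposition \ref{core} completes the proof.
\end{proof}

\section{Conclusions}

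The existence of mountain-pass solutions of \eqref{MFG} does not depend on the homogeneity of the coupling, on a symmetry of the Hamiltonian, or on the shape of the energy along dilations. Convexity of $F$ and Lemma \ref{tight} are enough to restore compactness at the mountain-pass level.

Three questions are not settled here. First, without (F5), Theorem \ref{T1} leaves out a null set of masses, and we do not know whether this set is always empty. Second, Theorems \ref{T1} and \ref{T2} exclude couplings of exactly Sobolev-critical growth. Third, the proof of Theorem \ref{T3} uses $\gamma\le2$, and symmetry for $\gamma>2$ remains open.

\appendix
\section{Proof of Theorem \ref{T3}}

Here $L(v)=|v|^p/p$ and $p\ge2$. Put
\[
I_0(m)=\frac1p\int m^{1-p}|\nabla m|^p=p^{p-1}\int|\nabla m^{1/p}|^p .
\]
The choice $w=\nabla m$ shows that $I\le I_0$.

\medskip\noindent\emph{Proof of (i).} Convolution with a Gaussian does not increase $I$, and $I_0(m^*)$ is lower semicontinuous under $L^1$ convergence of $m$. So we may assume that $m$ is positive, Lipschitz and tends to $0$ at infinity. Then $m^*$ is Lipschitz, and $|\nabla m^*|=\sigma(m^*)$ a.e.\ for a bounded Borel function $\sigma\ge0$. Define
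\[
\Theta_j(t)=t^{1-p}\sigma(t)^{p-2}1_{\{t\ge1/j\}},
\]
with the convention $\sigma^0=1$. Testing $\Delta m=\nabla\cdot w$ with $\int_0^m\Theta_j$ gives
\[
\int\Theta_j(m)|\nabla m|^2=\int\Theta_j(m)\,w\cdot\nabla m .
\]
We apply Young's inequality twice, the second time using $\gamma\le2$. On $\{m\ge1/j\}$, with $\sigma=\sigma(m)$,
\begin{align*}
\Theta_j(m)\,w\cdot\nabla m&\le\tfrac1pm^{1-p}|w|^p+\tfrac1\gamma m^{1-p}\sigma^{p-\gamma}|\nabla m|^\gamma\\
&\le\tfrac1pm^{1-p}|w|^p+\tfrac12\Theta_j(m)|\nabla m|^2+\big(\tfrac12-\tfrac1p\big)m^{1-p}\sigma^p .
\end{align*}
The integral of the last term is unchanged by rearrangement. Therefore
\begin{equation}\label{PSz}
I(m)\ge\frac12\mathcal D_j+\frac1p\int_{\{m^*\ge1/j\}}(m^*)^{1-p}|\nabla m^*|^p ,
\end{equation}
where
\[
\mathcal D_j=\int|\nabla\Xi_j(m)|^2-\int|\nabla\Xi_j(m^*)|^2,\qquad\Xi_j(t)=\int_0^t\Theta_j^{1/2}.
\]
The P\'olya--Szeg\H o inequality, applied on each range of levels, shows that $\mathcal D_j$ is nonnegative and nondecreasing in $j$. Letting $j\to\infty$ proves (i).

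\medskip\noindent\emph{The level for powers.} The following holds for any $H$ satisfying (H), and for finite $\alpha\in(\alpha_*,\alpha^*]$; we take $q\ge1+\alpha$. The quantity $\max_tJ(m^{(t)})$ is attained where \eqref{P} holds, and it is a strictly increasing function of
\[
Q(m)=I(m)^{n\alpha/p}M^{1+\alpha-n\alpha/p}\Big/\int m^{1+\alpha}.
\]
Dilation orbits are admissible paths. Conversely, the difference of the two sides of \eqref{P} is positive when $I$ is small and negative when $J<0$, so it vanishes somewhere on each polygonal path. (For $\alpha=\alpha^*$, polygonal approximation uses the continuity of paths in $L^q$.) Hence
\begin{equation}\label{infmax}
e_{MP}(M)=\inf_{m\in X_M}\max_{t>0}J(m^{(t)}).
\end{equation}
By Lemma \ref{poho}, a solution has energy $e_{MP}(M)$ if and only if its density minimizes $Q$.

In the present case, let $m$ minimize $Q$. By (i) and $I\le I_0$, we have $I(m)=I_0(m^*)$. Moreover, $v=(m^*)^{1/p}$ optimizes the classical Gagliardo--Nirenberg inequality in $W^{1,p}(\R^n)$, or the Sobolev inequality if $\alpha=\alpha^*$.

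\medskip\noindent\emph{Proof of (ii).} Let $m$ be the density of a solution with energy $e_{MP}(M)$. The positive, radial, nonincreasing optimizer $v$ solves
\begin{equation}\label{plap}
-\Delta_pv+a_1v^{p-1}=a_2v^{p(1+\alpha)-1}
\end{equation}
for some $a_1,a_2>0$. We claim that $v'(r)<0$ for $r>0$. The function
\[
E(r)=\tfrac1\gamma|v'|^p-\tfrac{a_1}pv^p+\tfrac{a_2}{p(1+\alpha)}v^{p(1+\alpha)}
\]
is nonincreasing, and $v\to0$ at infinity, so $E\ge0$. Suppose $v'(r_0)=0$ with $r_0>0$. Then the $C^1$ function $r^{n-1}|v'|^{p-2}v'\le0$ has a maximum at $r_0$. This gives $a_1=a_2v(r_0)^{p\alpha}$, and so $E(r_0)<0$, a contradiction.

The drift $b$ is uniformly H\"older continuous, so $m$ is Lipschitz by Schauder estimates, and \eqref{PSz} applies to $m$ itself. Since $I(m)=I_0(m^*)$, we get $\mathcal D_j=0$ for all $j$. The Brothers--Ziemer theorem \cite{BZ} states that equality in the P\'olya--Szeg\H o inequality makes a function $\psi$ a translate of $\psi^*$, provided $\nabla\psi^*\ne0$ a.e.\ on $\{0<\psi^*<\sup\psi\}$. It applies to $\psi=\Xi_j(m)$ for every $j$, because $v'<0$. Hence $m$ is a translate of $m^*$.

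If $p<n$, equation \eqref{plap} has at most one positive radial solution vanishing at infinity, by Serrin and Tang \cite{ST}. So $v$ is determined up to the scalings $c\,v(t\,\cdot)$. The two parameters are fixed by $M$ and by $\int m^{1+\alpha}$, and the latter is determined by \eqref{P} and $J(m)=e_{MP}(M)$. Then \eqref{nehari} determines $\lambda$. The optimal field $w=-m\nabla H(\nabla u)$ is unique because $L$ is strictly convex, and it determines $\nabla u$.

\medskip\noindent\emph{Proof of (iii).} The radial decreasing extremals of the Sobolev inequality are the functions $(c_1+c_2|x|^\gamma)^{1-n/p}$ \cite{Ta}. They lie in $L^p$ if and only if $n>p^2$. Since $v\in L^p$, this condition is necessary.

Conversely, let $n>p^2$, put $\kappa=((n-p)\gamma)^{p-1}$, and define
\[
m=(n\kappa)^{1/\alpha^*}(1+|x|^\gamma)^{p-n},\qquad\nabla u=\kappa\,x\,(1+|x|^\gamma)^{1-p}.
\]
A direct computation gives $\nabla m=-m\nabla H(\nabla u)$ and $\Delta u-H(\nabla u)=m^{\alpha^*}$. So $(u,m,0)$ is a solution with finite mass. The scaling $(t^{p-2}u(t\,\cdot),\,t^{n-p}m(t\,\cdot))$ multiplies the mass by $t^{-p}$, so every $M$ is reached. By (i), $I\le I_0$ and the Sobolev inequality, this density minimizes $Q$. Hence $J(m)=e_{MP}(M)$.\qed

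\end{document}
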